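\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hsep}{H_n^{\mathrm{sep}}}
\newcommand{\Hloc}{H_n^{\mathrm{loc}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Separating cycles and the Yuzhakov--Tsikh conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $m$ arbitrary hypersurfaces in a Stein manifold of dimension $n$, we compute the
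group of $n$-cycles that separate them. It is a direct sum of top homology groups of
finite simplicial complexes attached to the points of isolated intersection. We deduce
that the Yuzhakov--Tsikh conjecture, according to which this group is generated by local
residue cycles, is true precisely when $n\leq 2$ or $m\leq n+1$. It fails for five smooth
surfaces in $\C^3$, and the obstruction can be any finitely generated abelian group.

We also prove a transformation law which expresses the integral of a meromorphic form over
any separating cycle as a sum of Grothendieck residues of other, explicitly given, forms.
\end{abstract}

\maketitle

\section{Introduction}

In the complex plane, the integral of a meromorphic form over a cycle is always a sum of
residues. In dimension $n\geq 2$ this is no longer so, and a basic problem of
multidimensional residue theory is to recognize the cycles over which integration reduces
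to local residues. For forms with exactly $n$ polar hypersurfaces on a Stein manifold, a
theorem of Tsikh gives a topological criterion. For forms with more than $n$ polar
hypersurfaces, the validity of the corresponding criterion has been known only in special
cases.

In this article we settle the general case. We describe all cycles that satisfy the
criterion, we decide which of them are sums of local cycles, and we give a residue formula
that is valid for all of them.

\subsection{Local cycles and separating cycles}

Throughout, $X$ is a Stein manifold of dimension $n\geq 2$, and $F_1,\dots,F_m$, where
$m\geq n$, are analytic hypersurfaces in $X$. They may be singular and may have common
components. For $S\subseteq[m]:=\{1,\dots,m\}$ we write
\[
F_S=\bigcup_{j\in S}F_j,\qquad Z_S=\bigcap_{j\in S}F_j,\qquad U_S=X\setminus F_S,
\]
and we put $U=U_{[m]}$. Homology is singular homology with integer coefficients.

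If $g=(g_1,\dots,g_n)$ is holomorphic with an isolated zero at $a$, then the
\emph{Grothendieck residue} is
\[
\Res_a\begin{bmatrix}h\,dz\\ g_1,\dots,g_n\end{bmatrix}
=\frac{1}{(2\pi i)^n}\int_{\gamma}\frac{h\,dz}{g_1\cdots g_n},
\qquad \gamma=\{|g_1|=\epsilon_1,\dots,|g_n|=\epsilon_n\}.
\]
Here $\gamma$ is taken in a small ball around $a$, the $\epsilon_i>0$ are small and generic,
and $\gamma$ has the usual orientation, for which
$d\arg g_1\wedge\dots\wedge d\arg g_n\geq0$.

Let $P=(P_1,\dots,P_n)$ be a partition of $[m]$, and let $a$ be an isolated point of
$F_{P_1}\cap\dots\cap F_{P_n}$. Taking for $g_i$ a defining function of $F_{P_i}$ near $a$,
one obtains a cycle $\gamma_{P,a}$ in $U$, called a \emph{local cycle}. We denote by
$\Hloc(U)$ the subgroup of $H_n(U)$ generated by the local cycles, for all $P$ and $a$.
An $n$-cycle in $U$ is \emph{separating} if it is homologous to zero in $U_S$ whenever
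$|S|=n-1$. The classes of such cycles form the \emph{separating subgroup} $\Hsep(U)$.
It is easy to see that $\Hloc(U)\subseteq\Hsep(U)$. The theorem of Tsikh,
\cite{Ts1,Ts2,TsBook}, is the following converse.

\begin{thm}[Tsikh]\label{thm:tsikh}
If $m=n$, then $\Hsep(U)=\Hloc(U)$.
\end{thm}

Earlier results in this direction are due to Martinelli, Sorani and Yuzhakov, see the
references in \cite{Ts1}. The \emph{Yuzhakov--Tsikh conjecture} is the assertion that
\begin{equation}\label{eq:conj}
\Hsep(U)=\Hloc(U)
\end{equation}
for every $m\geq n$. Yuzhakov, \cite{Yu}, proved \eqref{eq:conj} under additional
assumptions on the intersections of the hypersurfaces. Ulvert proved it in a neighbourhood
of a point when $m=n+1$, \cite{U1}, and obtained refinements of the theorems of Tsikh and
Yuzhakov in \cite{U3}. In \cite{U2,U4} he studied separating cycles on manifolds that need
not be Stein.

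\subsection{A description of the separating subgroup}

For $a\in X$, let $V_a=\{j : a\in F_j\}$. We say that $J\subseteq V_a$ is
\emph{isolating at $a$} if $|J|=n$ and $a$ is an isolated point of $Z_J$. The points that
have an isolating set form a discrete subset $D$ of $X$. For $a\in D$, let $\Sigma_a$ be the
simplicial complex whose facets are the sets $V_a\setminus J$, with $J$ isolating at $a$.
Its dimension is $d_a=|V_a|-n-1$. We allow the complex $\{\emptyset\}$, which is regarded as
the sphere of dimension $-1$.

A \emph{transversal} of a partition is a set with exactly one element in each block. We
call a partition $P=(P_1,\dots,P_n)$ of $V_a$ into non-empty blocks \emph{admissible} if all
its transversals are isolating at $a$. This means that $a$ is an isolated point of
$F_{P_1}\cap\dots\cap F_{P_n}$. Since the indices outside $V_a$ play no role near $a$, the
local cycles at $a$ are indexed by the admissible partitions. If $\partial P_i$ denotes the
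complex of proper subsets of $P_i$, then $P$ is admissible if and only if $\Sigma_a$
contains the join $\partial P_1*\dots*\partial P_n$, which is a sphere of dimension $d_a$.

Our main result is the following.

\begin{thm}\label{thm:main}
For arbitrary hypersurfaces $F_1,\dots,F_m$ in $X$, there is an isomorphism
\[
\Hsep(U)\cong\bigoplus_{a\in D}\widetilde H_{d_a}(\Sigma_a).
\]
Up to sign, it takes the local cycle $\gamma_{P,a}$ to the fundamental class of the sphere
$\partial P_1*\dots*\partial P_n\subseteq\Sigma_a$.
\end{thm}

The isomorphism and its inverse are both explicit, see Section~\ref{sect:main}.

\subsection{The Yuzhakov--Tsikh conjecture}

By Theorem~\ref{thm:main}, the equality \eqref{eq:conj} holds if and only if the top
homology of each $\Sigma_a$ is generated by joins of boundaries of simplices. When
$|V_a|=n+2$, for instance, $\Sigma_a$ is a graph, and the condition is that its cycles be
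generated by triangles and quadrilaterals. In Example~\ref{ex:five} we write down five
paraboloids in $\C^3$ for which the graph is a pentagon. Their separating subgroup is $\Z$,
and they have no local cycles at all. In general, the answer is as follows.

\begin{thm}\label{thm:range}
Let $m\geq n\geq 2$.
\begin{enumerate}
\item If $n=2$ or $m\leq n+1$, then \eqref{eq:conj} holds for all $X$ and all
$F_1,\dots,F_m$.
\item If $n\geq3$ and $m\geq n+2$, then there are $m$ smooth algebraic hypersurfaces in
$\C^n$ and a separating cycle of which no non-zero multiple belongs to $\Hloc(U)$.
\item Every finitely generated abelian group is isomorphic to $\Hsep(U)/\Hloc(U)$ for some
$n$ and some $n+2$ smooth algebraic hypersurfaces in $\C^n$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sect:conj}. There we also prove \eqref{eq:conj}, for all
$m$ and $n$, when the isolating sets at each point are the bases of a matroid. These
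positive statements overlap with the results in \cite{Yu,U1,U3}.

\subsection{A transformation law for separating cycles}

The purpose of \eqref{eq:conj} is to compute integrals by residues. This turns out to be
possible for every separating cycle, provided that one changes the form.

By Theorem~\ref{thm:main}, it is enough to consider a cycle $\Gamma$ that belongs to a
single point $a\in D$. Such a cycle can be chosen arbitrarily close to $a$, and we may
assume that $V_a=[m]$. Let $f_j\in\Ok_a$ be any function, not necessarily reduced, with
zero set $F_j$. Let $\K$ be the family of subsets of $[m]$ that contain no isolating set,
and put
\begin{equation}\label{eq:ideal}
G_L=\prod_{j\notin L}f_j\quad\text{for }L\in\K,\qquad \I=(G_L : L\in\K)\subseteq\Ok_a.
\end{equation}
The zero set of $\I$ is $\{a\}$, so $\I$ contains $n$ functions with an isolated common
zero at $a$.

\begin{thm}\label{thm:trans}
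Let $\Gamma$ be as above, and assume that the functions
$g_i=\sum_{L\in\K}\alpha_{iL}G_L$, $i=1,\dots,n$, with $\alpha_{iL}\in\Ok_a$, have an
isolated common zero at $a$. Then, for all $h\in\Ok_a$,
\begin{equation}\label{eq:trans}
\frac{1}{(2\pi i)^n}\int_\Gamma\frac{h\,dz}{f_1\cdots f_m}
=\Res_a\begin{bmatrix}hA\,dz\\ g_1,\dots,g_n\end{bmatrix},
\end{equation}
where $A$ is the polynomial in the $f_j$ and the $\alpha_{iL}$, with integer coefficients,
given by \eqref{eq:A}.
\end{thm}

When $m=n$, $\Gamma$ is the local cycle and $g=\alpha f$, one has $A=\det\alpha$, and
\eqref{eq:trans} is the classical transformation law, \cite[p.~657]{GH}. In general, $A$
comes from the top component of a morphism of complexes. This way of replacing the
determinant was used for Cohen--Macaulay ideals by Lejeune-Jalabert, \cite{LJ}, and for
residue currents by L\"ark\"ang, \cite{Lar}. Theorem~\ref{thm:trans} is proved in
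Section~\ref{sect:trans}. We also show there that if $\Sigma_a$ is a sphere, then
integration over $\Gamma$ detects membership in $\I$.

\section{Local cycles and the Mayer--Vietoris spectral sequence}\label{sect:prelim}

This section contains the topological background. Mayer--Vietoris arguments are a standard
tool in this subject, cf.\ \cite{TsBook,U2,U4}. We give the details because we need
Theorem~\ref{thm:tsikh} in a form that is natural with respect to the hypersurfaces.

\subsection{Homology of complements}

We use the following facts. The complement of a hypersurface in a Stein manifold is Stein,
and so is a finite intersection of Stein open subsets. A Stein manifold $W$ of dimension
$n$ has $H_q(W)=0$ for $q>n$, \cite{AF}.

Let $Z\subseteq X$ be an analytic subset of positive codimension. Since $X\setminus Z$ is a
manifold without compact components,
\begin{equation}\label{eq:topvanish}
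H_q(X\setminus Z)=0\quad\text{for }q\geq 2n.
\end{equation}
Since $2n-1>n$, the exact sequence of the pair and Alexander duality give
\[
H_{2n-1}(X\setminus Z)\cong H_{2n}(X,X\setminus Z)\cong H^0_c(Z).
\]
Compact analytic subsets of $X$ are finite. Hence $H_{2n-1}(X\setminus Z)$ is freely
generated by the classes $[a]$ of small spheres around the isolated points $a$ of $Z$. If
$Z'\subseteq Z$ is analytic, the map to $H_{2n-1}(X\setminus Z')$ takes $[a]$ to $[a]$ when
$a\in Z'$, and to $0$ otherwise.

\subsection{The edge homomorphism}

Let $W_1,\dots,W_k$, $k\geq2$, be Stein open subsets of $X$ with union $W$, and put
$W_J=\bigcap_{j\in J}W_j$. The double complex of singular chains
$\bigoplus_{|J|=p+1}C_q(W_J)$ gives the spectral sequence
\[
E^1_{p,q}=\bigoplus_{|J|=p+1}H_q(W_J)\Longrightarrow H_{p+q}(W),
\]
in which $d^1$ is the alternating sum of the maps induced by inclusions. The rows $q>n$
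vanish. Thus, for $r\geq 2$, the differentials $d^r$ that start in the row $q=n$ are zero,
and $E^\infty_{p,n}$ is a subgroup of $H_{p+n}(W)$. This gives an edge homomorphism
\[
\lambda:E^2_{p,n}\to H_{p+n}(W).
\]
It is natural with respect to inclusions $W_j'\subseteq W_j$, and with respect to passing
to a subfamily. For $p=k-1$, no differential ends in $E^r_{p,n}$, and there are no other
terms of the same total degree. We therefore have an isomorphism
\begin{equation}\label{eq:edge}
\lambda:\ker\Big(H_n(W_{[k]})\to\bigoplus_{j=1}^kH_n(W_{[k]\setminus j})\Big)
\xrightarrow{\ \cong\ }H_{n+k-1}(W).
\end{equation}

\begin{lma}\label{lma:polyhedron}
Let $k=n$. Let $g_1,\dots,g_n$ be holomorphic in a coordinate ball $B\subseteq X$, and
assume that $\Pi=\{x\in B:|g_i|\leq\epsilon_i,\ i=1,\dots,n\}$ is compact and that the real
hypersurfaces $\{|g_i|=\epsilon_i\}$ are smooth and meet transversally. Assume also that
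$\Pi\cap\{|g_i|=\epsilon_i\}\subseteq W_i$ for each $i$. Then the class of
$\gamma=\{|g_1|=\epsilon_1,\dots,|g_n|=\epsilon_n\}$ lies in the kernel in \eqref{eq:edge},
and $\lambda(\gamma)=\pm[\partial\Pi]$, with a sign that depends only on $n$.
\end{lma}

\begin{proof}
The face $\Pi_I=\Pi\cap\{|g_i|=\epsilon_i,\ i\in I\}$ is a chain of dimension $2n-|I|$ in
$W_I$. Its boundary is the alternating sum of the faces $\Pi_{I\cup j}$, $j\notin I$. Hence,
with signs that depend only on $n$ and $I$, the family $(\pm\Pi_I)_{I\neq\emptyset}$ is a
cycle in the total complex. Its component with $p=n-1$ is $\pm\gamma$, and its components
with $p=0$ add up to $\partial\Pi$.
\end{proof}

\subsection{Restriction to $n$ hypersurfaces}

For $\Gamma\in H_n(U)$, we denote its image in $H_n(U_S)$ by $\Gamma|_S$. If
$J=\{j_1<\dots<j_n\}$ is isolating at $a$, we let $\gamma_{J,a}\in H_n(U_J)$ be the local
cycle of $F_{j_1},\dots,F_{j_n}$ at $a$. Lemma~\ref{lma:polyhedron}, applied to
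$W_i=X\setminus F_{j_i}$, shows that
\begin{equation}\label{eq:lambdagamma}
\lambda(\gamma_{J,a})=\pm[a]\in H_{2n-1}(X\setminus Z_J),
\end{equation}
with a sign that depends only on $n$. By \eqref{eq:edge}, the cycles $\gamma_{J,a}$, where
$a$ runs through the isolated points of $Z_J$, thus form a basis of $\Hsep(U_J)$. This
recovers Theorem~\ref{thm:tsikh}.

The next statement is the homological counterpart of the classical separation of
singularities of holomorphic $n$-forms, cf.\ \cite{AY}.

\begin{prop}\label{prop:inj}
If $\Gamma\in H_n(U)$ and $\Gamma|_J=0$ for all $J$ with $|J|=n$, then $\Gamma=0$.
\end{prop}

\begin{proof}
We show that $\Gamma|_S=0$ by induction over $|S|\geq n$. If $|S|>n$, then by the induction
hypothesis $\Gamma|_S$ lies in the kernel in \eqref{eq:edge} for the family
$(X\setminus F_j)_{j\in S}$. This kernel is isomorphic to $H_{n+|S|-1}(X\setminus Z_S)$,
which is zero by \eqref{eq:topvanish}.
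\end{proof}

\section{A description of the separating subgroup}\label{sect:main}

It is convenient to replace the cycles of $\Sigma_a$ by cocycles. Let $e_1,\dots,e_m$ be the
standard basis of $\Z^m$. For $J=\{j_1<\dots<j_p\}$ and $S\subseteq[m]$, put
\[
e_J=e_{j_1}\wedge\dots\wedge e_{j_p},\qquad s_S=\sum_{j\in S}e_j.
\]
For $a\in D$, let $\mathcal{C}_a$ be the group of all $c=\sum c_Je_J\in\bigwedge^n\Z^{V_a}$
such that $s_{V_a}\wedge c=0$, and such that $c_J=0$ unless $J$ is isolating at $a$. We also
regard $c$ as an alternating function of $n$ indices. The equation $s_{V_a}\wedge c=0$ then
reads
\begin{equation}\label{eq:cocycle}
\sum_{k=0}^n(-1)^kc(j_0,\dots,\widehat{j_k},\dots,j_n)=0
\quad\text{for all }j_0,\dots,j_n\in V_a.
\end{equation}
The Hodge star $e_J\mapsto\pm e_{V_a\setminus J}$ transforms multiplication by $s_{V_a}$ into
the simplicial boundary operator, up to sign. Since $\Sigma_a$ has dimension $d_a$, it
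therefore identifies $\mathcal{C}_a$ with $\widetilde H_{d_a}(\Sigma_a)$.

For an admissible partition $P$ of $V_a$, let
\[
c_P=s_{P_1}\wedge\dots\wedge s_{P_n}\in\mathcal{C}_a.
\]
Its coefficients are $\pm1$ on the transversals of $P$, and zero elsewhere. Hence $c_P$
corresponds to a fundamental class of $\partial P_1*\dots*\partial P_n$.

Now let $\Gamma\in\Hsep(U)$. If $|J|=n$, then $\Gamma|_J\in\Hsep(U_J)$, so there are unique
integers $c_{a,J}$, almost all zero, such that
\begin{equation}\label{eq:coeff}
\Gamma|_J=\sum_ac_{a,J}\,\gamma_{J,a}.
\end{equation}
We put $c_{a,J}=0$ if $J$ is not isolating at $a$, and $c_a(\Gamma)=\sum_Jc_{a,J}e_J$.
The following is the precise form of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:cocycle}
The map $\Gamma\mapsto(c_a(\Gamma))_{a\in D}$ is an isomorphism
$\Hsep(U)\to\bigoplus_{a\in D}\mathcal{C}_a$. It takes $\gamma_{P,a}$ to
$c_P\in\mathcal{C}_a$.
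\end{thm}

\subsection{The cycle associated to a cocycle}\label{ssect:cycle}

We first construct the inverse map. Fix $a\in D$ and write $V=V_a$. Choose a coordinate ball
$B$ around $a$ such that $\overline B\cap F_j=\emptyset$ for $j\notin V$, such that $F_j$ is
the zero set of a holomorphic function $f_j$ near $\overline B$ for $j\in V$, and such that
$\overline B\cap Z_J=\{a\}$ for all isolating $J$. Choose $\epsilon_j>0$ so small that
\begin{equation}\label{eq:compact}
\{x\in B:|f_j|\leq\epsilon_j,\ j\in J\}\ \text{ is compact for all isolating }J.
\end{equation}
By Sard's theorem we may assume that, at every point of $B$, those of the functions
$|f_j|-\epsilon_j$ that vanish there have linearly independent differentials.

For $I\subseteq S\subseteq V$, consider the Coleff--Herrera tube, cf.\ \cite{CH},
\[
T^S_I=\{x\in B:|f_j|=\epsilon_j\text{ for }j\in I,\ \
|f_j|\geq\epsilon_j\text{ for }j\in S\setminus I\}.
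\]
It is a closed submanifold with corners of $B$, and it does not meet $F_S$. Let $\theta_j$
be the characteristic function of $\{|f_j|\geq\epsilon_j\}$. For $I=\{i_1<\dots<i_p\}$, we
orient $T^S_I$ so that its current of integration is
\[
T^S(e_I):=\Big(\prod_{j\in S\setminus I}\theta_j\Big)\,
d\theta_{i_1}\wedge\dots\wedge d\theta_{i_p},
\]
and we extend $T^S$ linearly to $\bigwedge\Z^S$. By the transversality, these products are
tensor products in suitable local real coordinates. In particular the Leibniz rule applies,
and gives
\begin{equation}\label{eq:dT}
dT^S(b)=T^S(s_S\wedge b)\quad\text{for }b\in\textstyle\bigwedge\Z^S.
\end{equation}
We triangulate $B$ compatibly with the hypersurfaces $\{|f_j|=\epsilon_j\}$. All currents
below are then locally finite integral chains, and $d$ is the boundary operator up to sign.

If $c\in\mathcal{C}_a$, then $T^V(c)$ is a compact $n$-cycle in $B\cap U$, by
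\eqref{eq:compact} and \eqref{eq:dT}. We define
\[
\Gamma_a(c)=\pm T^V(c),
\]
where the sign, which depends only on $n$, is the one for which
$\pm T^J(e_J)=\gamma_{J,a}$.

\begin{lma}\label{lma:restrict}
Let $c\in\mathcal{C}_a$ and $S\subseteq[m]$. If $S$ contains no isolating set at $a$, then
$\Gamma_a(c)$ is homologous to zero in $B\setminus F_S$. If $S$ is isolating at $a$, then
$\Gamma_a(c)$ is homologous to $c_S\gamma_{S,a}$ in $B\setminus F_S$.
\end{lma}

\begin{proof}
Since $B\setminus F_S=B\setminus F_{S\cap V}$, we may assume that $S\subseteq V$. Let $c|_S$
be obtained from $c$ by setting $e_j=0$ for $j\notin S$. Then $s_S\wedge c|_S=0$, and only
isolating sets occur in $c|_S$. It suffices to prove that $T^V(c)$ is homologous to
$T^S(c|_S)$ in $B\setminus F_S$ for every $S\subseteq V$, and for this we remove one index
at a time.

Let $k\in S$ and $S'=S\setminus k$, and write $c|_S=c'+e_k\wedge c''$, where $c'=c|_{S'}$ and
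$c''\in\bigwedge^{n-1}\Z^{S'}$. The terms containing $e_k$ in the equation
$s_S\wedge c|_S=0$ give $c'=s_{S'}\wedge c''$. Thus, by \eqref{eq:dT},
\[
T^S(c|_S)-T^{S'}(c')=(\theta_k-1)T^{S'}(c')+d\theta_k\wedge T^{S'}(c'')
=d\big((\theta_k-1)T^{S'}(c'')\big).
\]
The chain $(\theta_k-1)T^{S'}(c'')$ does not meet $F_{S'}$. It is a combination of the sets
$T^{S'}_I\cap\{|f_k|\leq\epsilon_k\}$ for which $I\cup k$ is isolating, so it is compact by
\eqref{eq:compact}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cocycle}}

We begin by showing that $c_a(\Gamma)$ satisfies \eqref{eq:cocycle}. Let
$S=\{j_0<\dots<j_n\}\subseteq V_a$, and consider the spectral sequence of the family
$(X\setminus F_j)_{j\in S}$. Since $\Gamma$ is separating, each $\Gamma|_{S\setminus j_k}$
defines an element of $E^2_{n-1,n}$, which comes from the subfamily indexed by
$S\setminus j_k$. The alternating sum of these elements is represented by $d^1(\Gamma|_S)$,
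and is therefore zero. We apply $\lambda$, and use its naturality together with
\eqref{eq:lambdagamma} and \eqref{eq:coeff}. This gives
\[
\sum_{k=0}^n(-1)^k\sum_{b}c_{b,S\setminus j_k}[b]=0
\quad\text{in }H_{2n-1}(X\setminus Z_S),
\]
where $b$ runs through the isolated points of $Z_S$. If $a$ is such a point, then the
coefficient of $[a]$ gives \eqref{eq:cocycle}. If it is not, then no subset of $S$ is
isolating at $a$, and all terms in \eqref{eq:cocycle} are zero. Hence
$c_a(\Gamma)\in\mathcal{C}_a$.

The map is injective by Proposition~\ref{prop:inj}. By Lemma~\ref{lma:restrict}, the cycle
$\Gamma_a(c)$ is separating, $c_a(\Gamma_a(c))=c$, and $c_b(\Gamma_a(c))=0$ for $b\neq a$.
Thus the map is surjective.

It remains to compute the image of $\gamma_{P,a}$, where $P$ is an admissible partition of
$V_a$. Let $g_i$ define $F_{P_i}$ near $a$. If $S\cap P_i=\emptyset$ for some $i$, then
$\gamma_{P,a}$ bounds, up to sign, the chain
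\begin{equation}\label{eq:face}
\{|g_i|\leq\epsilon_i,\ |g_k|=\epsilon_k\text{ for }k\neq i\},
\end{equation}
which lies in $U_S$. Hence $\gamma_{P,a}$ is separating, and $\gamma_{P,a}|_J=0$ if $|J|=n$
and $J$ is not a transversal. Suppose that $J=\{j_1,\dots,j_n\}$ with $j_i\in P_i$. We use
the naturality of $\lambda$ for the inclusions
$X\setminus F_{P_i}\subseteq X\setminus F_{j_i}$. By Lemma~\ref{lma:polyhedron},
$\gamma_{P,a}|_J$ has the same image under the isomorphism \eqref{eq:edge} as the local
cycle at $a$ of the ordered tuple $(F_{j_1},\dots,F_{j_n})$, so these two classes are equal.
Permuting the tuple multiplies its local cycle by the sign of the permutation. It follows
that the image of $\gamma_{P,a}$ is $c_P$. \qed

\section{The Yuzhakov--Tsikh conjecture}\label{sect:conj}

By Theorem~\ref{thm:cocycle}, the equality \eqref{eq:conj} holds if and only if each
$\mathcal{C}_a$ is generated by the elements $c_P$ with $P$ admissible. In this section we
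use this to prove Theorem~\ref{thm:range}.

\subsection{Five surfaces in $\C^3$}

\begin{ex}\label{ex:five}
Let $F_j\subseteq\C^3$ be the zero set of $f_j=z-q_j(x,y)$, where
\begin{gather*}
q_1=-(x-y)(x+4y),\qquad q_2=x(x-y),\qquad q_3=0,\\
q_4=-x(x+y),\qquad q_5=(x+y)(x-4y).
\end{gather*}
Indices are taken modulo $5$. With
$(\ell_1,\dots,\ell_5)=(x+2y,\ x-y,\ x,\ x+y,\ x-2y)$, one has
\[
q_{j+1}-q_j=r_j\ell_j\ell_{j+1},\qquad (r_1,\dots,r_5)=(2,-1,-1,2,-2).
\]
Let $Y_j$ be the curve $\{\ell_j=f_j=0\}$. These identities show that
$F_j\cap F_{j+1}=Y_j\cup Y_{j+1}$, and that $Y_j$ is contained in $F_{j-1}$, $F_j$ and
$F_{j+1}$. Since no two of the $\ell_j$ are proportional, they also show that $Y_j$ meets
$F_{j-2}$ and $F_{j+2}$ only at the origin. Consequently
\[
Z_{\{j-1,j,j+1\}}=Y_j,\qquad Z_{\{j,j+1,j+3\}}=\{0\},
\]
and this accounts for all ten triples. Thus $D=\{0\}$, and $\Sigma_0$ is the pentagon with
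edges $\{j+2,j+4\}$.

A partition of five indices into three blocks has either one block of size three or two
blocks of size two. The corresponding sphere is a triangle or a quadrilateral, and a
pentagon contains neither. Hence there are no admissible partitions, and
\[
H_3^{\mathrm{loc}}(U)=0,\qquad H_3^{\mathrm{sep}}(U)\cong\widetilde H_1(\Sigma_0)=\Z.
\]
A generator is $\Gamma=\Gamma_0(c)$, where
\begin{equation}\label{eq:pentagon}
c=\sum_{j=1}^5e_j\wedge e_{j+1}\wedge e_{j+3}.
\end{equation}
One can also see directly that $\Gamma\neq0$. The mapping $(f_1,f_2,f_4)$ has multiplicity
$4$ at the origin, so by Lemma~\ref{lma:restrict},
\[
\frac{1}{(2\pi i)^3}\int_\Gamma\frac{df_1\wedge df_2\wedge df_4}{f_1f_2f_4}=4.
\]
\end{ex}

\begin{remark}
In Example~\ref{ex:five} it does not help to add auxiliary polar hypersurfaces. Suppose
that $(g_1,g_2,g_3)$ has an isolated zero at a point $a$, and that $g_1g_2g_3$ vanishes on
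all the $F_j$ near $a$. For $j\in V_a$, the germ of $F_j$ at $a$ is irreducible, so it is
contained in $\{g_{i(j)}=0\}$ for some $i(j)$. The map $j\mapsto i(j)$ omits some value $i$,
since otherwise its fibres would form an admissible partition. The residue cycle of $g$
then bounds the chain \eqref{eq:face}, which lies in $U$.
\end{remark}

\subsection{Cases where the conjecture holds}

The second part of the next proof is the usual broken circuit argument from matroid
theory, cf.\ \cite{Bj}.

\begin{prop}\label{prop:positive}
Let $a\in D$. Assume that $n=2$, or that the isolating sets at $a$ are the bases of a matroid
on $V_a$. Then $\mathcal{C}_a$ is generated by the elements $c_P$ with $P$ admissible.
\end{prop}

\begin{proof}
Write $V=V_a$, and let $0\neq c\in\mathcal{C}_a$.

Assume that $n=2$. Fix $j_0\in V$ and put $b(j)=c(j_0,j)$. By \eqref{eq:cocycle},
$c(i,j)=b(j)-b(i)$. With $Q_r=b^{-1}(r)$, this means that
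\[
c=s_V\wedge\sum_jb(j)e_j=\sum_{r\in b(V)}r\,s_{V\setminus Q_r}\wedge s_{Q_r}.
\]
If $i\notin Q_r$ and $j\in Q_r$, then $c(i,j)\neq0$, so $\{i,j\}$ is isolating. Thus all the
partitions $(V\setminus Q_r,Q_r)$ are admissible.

Assume instead that the isolating sets are the bases of a matroid. Let
$J=\{j_1<\dots<j_n\}$ be the lexicographically first set with $c_J\neq0$. By
\eqref{eq:cocycle}, for every $j\in V\setminus J$ there is a $k$ such that
\begin{equation}\label{eq:exchange}
c_{(J\setminus j_k)\cup j}\neq0.
\end{equation}
In particular, the matroid has no loops. Let $M_i$ be the closure of $\{j_i,\dots,j_n\}$ in
the matroid, let $M_{n+1}=\emptyset$, and put $P_i=M_i\setminus M_{i+1}$. Every transversal
of $P=(P_1,\dots,P_n)$ is a basis, so $P$ is admissible.

We claim that $j_i=\min P_i$. Suppose that $j\in P_i$ and $j<j_i$. Then $j\notin J$, and we
choose $k$ as in \eqref{eq:exchange}. Since $\{j,j_i,\dots,j_n\}$ is dependent, $k\geq i$.
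Hence $j<j_k$, and $(J\setminus j_k)\cup j$ precedes $J$, which is a contradiction. It
follows that $J$ is the first transversal of $P$. Subtracting from $c$ a suitable integer
multiple of $c_P$, we thus get an element of $\mathcal{C}_a$ that only involves sets that
come after $J$. After finitely many such steps we reach zero.
\end{proof}

The matroid condition holds, for instance, if the $F_j$ are hyperplanes in some local
coordinates at $a$, or if every $n$-element subset of $V_a$ is isolating.

\subsection{Hypersurfaces with prescribed isolating sets}

When $n\geq3$, there are no restrictions at all on the family of isolating sets.

\begin{prop}\label{prop:realize}
Let $m\geq n\geq3$, and let $\B$ be a non-empty family of $n$-element subsets of $[m]$. Then
there are distinct smooth algebraic hypersurfaces $F_1,\dots,F_m$ through the origin in
$\C^n$ such that $D=\{0\}$, and such that $\B$ is the family of isolating sets at $0$.
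\end{prop}

\begin{proof}
Since $n\geq3$, we can choose distinct points $p_L\in\mathbb{P}^{n-2}$, one for each
$n$-element set $L\notin\B$. Let $N$ be the number of these points. Any $N+1$ distinct points
of $\mathbb{P}^{n-2}$ impose independent conditions on forms of degree $N+1$. Let $Q_j$ be
the space of forms of degree $N+1$ in $z'=(z_1,\dots,z_{n-1})$ that vanish at all $p_L$ with
$j\in L$. For a general $(q_1,\dots,q_m)\in Q:=\prod Q_j$, we put
\[
F_j=\{z_n=q_j(z')\}.
\]
These hypersurfaces are smooth and distinct. They are invariant under the action
$(z',z_n)\mapsto(tz',t^{N+1}z_n)$ of $\C^*$, so no point other than $0$ can be isolated in any
$Z_J$. If $L\notin\B$, then $Z_L$ contains the line in $\{z_n=0\}$ determined by $p_L$, so
$L$ is not isolating.

Let $J\in\B$. To see that $Z_J=\{0\}$, we must show that the forms $q_j$, $j\in J$, do not
all agree at any $p\in\mathbb{P}^{n-2}$. If $p$ is not one of the $p_L$, then agreement at
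$p$ is a linear condition of codimension $n-1$ on $Q$. Since $p$ varies in a set of dimension
$n-2$, a general element of $Q$ satisfies none of these conditions. If $p=p_L$, choose
$j\in J\setminus L$. The value of $q_j$ at $p_L$ can be prescribed freely, so agreement at
$p_L$ defines a proper subspace of $Q$, which a general element avoids.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Any non-empty family of $n$-element subsets of a set with at most $n+1$ elements is the
family of bases of a matroid, namely the dual of a matroid of rank at most one. Hence (1)
follows from Proposition~\ref{prop:positive}.

Next, let $\Sigma$ be a connected graph with vertex set $[n+2]$, where $n\geq3$. We apply
Proposition~\ref{prop:realize} to the complements of its edges, so that $\Sigma_0=\Sigma$.
As in Example~\ref{ex:five}, the admissible partitions correspond to the cycles of length
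three and four in $\Sigma$. Thus
\begin{equation}\label{eq:graph}
\Hsep(U)/\Hloc(U)\cong H_1(\Sigma)/\langle\text{cycles of length $3$ or $4$}\rangle.
\end{equation}

To prove (3), choose a finite connected two-dimensional simplicial complex $Y$ such that
$H_1(Y)$ is the given group. Let $\Sigma$ be the $1$-skeleton of an iterated barycentric
subdivision of $Y$. If the subdivision is fine enough, then $\Sigma$ has at least five
vertices, and every cycle of length at most four lies in the open star of a vertex of $Y$.
Such a cycle is null-homologous in $Y$. On the other hand, the kernel of the surjection
$H_1(\Sigma)\to H_1(Y)$ is generated by boundaries of triangles. Hence the group
\eqref{eq:graph} is $H_1(Y)$.

To prove (2), let $\Sigma$ be a cycle of length $n+2\geq5$, and let
$c\in\bigwedge^n\Z^{n+2}$ correspond to its fundamental class. Since $s_{[n+2]}\wedge c=0$, we
can write $c=s_{[n+2]}\wedge b$ with $b\in\bigwedge^{n-1}\Z^{n+2}$. Put
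$\tilde c=s_{[m]}\wedge b$, and apply Proposition~\ref{prop:realize} to
$\B=\{J:\tilde c_J\neq0\}$. Then $\tilde c\in\mathcal{C}_0$. Let $\rho$ be the homomorphism
that sets $e_j=0$ for $j>n+2$, so that $\rho(\tilde c)=c$. If $P$ is admissible and
$\rho(c_P)\neq0$, then the sets $P_i\cap[n+2]$ are non-empty, and they form a partition all of
whose transversals occur in $c$. This is impossible, since $\Sigma$ has no cycles of length
three or four. Thus $\rho$ annihilates all the $c_P$, while it annihilates no non-zero
multiple of $\tilde c$. The cycle $\Gamma_0(\tilde c)$ therefore has the required property.
\end{proof}

\section{A transformation law for separating cycles}\label{sect:trans}

In this section we fix $a\in D$ and assume that $V_a=[m]$. We let $c\in\mathcal{C}_a$ and
$\Gamma=\Gamma_a(c)$. The ball $B$ is as in Section~\ref{ssect:cycle}, and is so small that all
germs under consideration are holomorphic near $\overline B$. Isolating always means
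isolating at $a$.

Let $\K$, $G_L$ and $\I$ be as in \eqref{eq:ideal}. Since $[m]\notin\K$, all the $G_L$ vanish
at $a$. If $x\in B\setminus\{a\}$, then $L=\{j:f_j(x)=0\}$ belongs to $\K$, and $G_L(x)\neq0$.
So the zero set of $\I$ is indeed $\{a\}$.

\subsection{The function $A$}

We transfer $c$ to a cocycle on the index set $\K$ by barycentric subdivision, as in the
proof of the nerve theorem. For $L\subseteq[m]$, put $v(L)=\max L$ if $L\neq\emptyset$, and
$v(\emptyset)=1$. For $L_1,\dots,L_n\in\K$, define
\[
\phi(L_1,\dots,L_n)=(-1)^{n-1}\sum_{\pi}\sgn(\pi)\,
c\big(v(L^\pi_1),\dots,v(L^\pi_n)\big),
\qquad L^\pi_r=L_{\pi(1)}\cap\dots\cap L_{\pi(r)},
\]
where $\pi$ runs through the permutations of $\{1,\dots,n\}$. The function $\phi$ is
alternating.

\begin{lma}\label{lma:phi}
The function $\phi$ has the following properties.
\begin{enumerate}
\item If $L_1\cap\dots\cap L_n\neq\emptyset$, then $\phi(L_1,\dots,L_n)=0$.
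\item For all $L_0,\dots,L_n\in\K$, one has
$\sum_{k=0}^n(-1)^k\phi(L_0,\dots,\widehat{L_k},\dots,L_n)=0$.
\item If $J=\{j_1<\dots<j_n\}$, then $\phi(J\setminus j_1,\dots,J\setminus j_n)=c_J$.
\end{enumerate}
\end{lma}

\begin{proof}
In (1), all the indices $v(L^\pi_r)$ belong to $L_{\pi(1)}$, which contains no isolating set.
Hence every term is zero.

For (2), let $\pi$ be a permutation of $\{0,\dots,n\}$. Apply \eqref{eq:cocycle} to the indices
$v(L_{\pi(0)}\cap\dots\cap L_{\pi(r)})$, $r=0,\dots,n$, multiply by $\sgn(\pi)$, and sum over
$\pi$. For $r<n$, the terms in which the $r$th index is omitted cancel in pairs, by
interchanging $\pi(r)$ and $\pi(r+1)$. The remaining terms, grouped according to $k=\pi(n)$,
give (2).

In (3), we have $L^\pi_r=\{j_{\pi(r+1)},\dots,j_{\pi(n)}\}$. The maxima of these sets for
$r=1,\dots,n-1$ are distinct only if $\pi(2)>\dots>\pi(n)$, and then they are
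$j_{\pi(2)},\dots,j_{\pi(n)}$. There is one such $\pi$ for each value $k$ of $\pi(1)$. Since
$v(L_n^\pi)=1$ and $c$ is alternating, we get
\[
\phi(J\setminus j_1,\dots,J\setminus j_n)
=\sum_{k=1}^n(-1)^{k-1}c(1,j_1,\dots,\widehat{j_k},\dots,j_n),
\]
which equals $c_J$ by \eqref{eq:cocycle}.
\end{proof}

The function in Theorem~\ref{thm:trans} is
\begin{equation}\label{eq:A}
A=\sum_{L_1,\dots,L_n\in\K}\phi(L_1,\dots,L_n)\,\alpha_{1L_1}\cdots\alpha_{nL_n}\,
\frac{G_{L_1}\cdots G_{L_n}}{f_1\cdots f_m}.
\end{equation}
By Lemma~\ref{lma:phi}(1), every quotient that occurs with a non-zero coefficient is a
monomial in the $f_j$.

Let $(\bigwedge\Ok^{\K},\delta)$ be the Koszul complex of the $G_L$, with generators $y_L$
such that $\delta y_L=G_L$. Define $\xi:\bigwedge^n\Ok^{\K}\to\Ok$ by
\[
\xi(y_{L_1}\wedge\dots\wedge y_{L_n})
=\phi(L_1,\dots,L_n)\frac{G_{L_1}\cdots G_{L_n}}{f_1\cdots f_m}.
\]
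Then $\xi\delta=0$ by Lemma~\ref{lma:phi}(2). The elements $\alpha_i=\sum_L\alpha_{iL}y_L$
satisfy $\delta\alpha_i=g_i$, so they define a morphism from the Koszul complex of $g$ to that
of $G$, and
\[
A=\xi(\alpha_1\wedge\dots\wedge\alpha_n).
\]
We need to know how this expression depends on the morphism.

\begin{lma}\label{lma:koszul}
Let $p$ be a point of $B$, let $(\bigwedge\Ok_p^{\K},\delta)$ be the Koszul complex of any
tuple $(G_L)$ in $\Ok_p$, and let $\xi:\bigwedge^n\Ok_p^{\K}\to\Ok_p$ be linear with
$\xi\delta=0$. Let $\alpha_1,\dots,\alpha_n\in\Ok_p^{\K}$ and $g_i=\delta\alpha_i$.
\begin{enumerate}
\item If some $G_L$ is a unit, then
$\xi(\alpha_1\wedge\dots\wedge\alpha_n)\in(g_1,\dots,g_n)$.
\item If the $G_L$ generate the maximal ideal, then the class of
$\xi(\alpha_1\wedge\dots\wedge\alpha_n)$ modulo $(g_1,\dots,g_n)$ depends only on $\xi$ and the
$g_i$, and not on the choice of the $\alpha_i$.
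\end{enumerate}
\end{lma}

\begin{proof}
In (1), the dual of the Koszul complex is exact. Thus $\xi=\zeta\delta$ for some $\zeta$, and
the claim follows from the Leibniz rule for $\delta$.

In (2), the dual of the Koszul complex is exact in degrees less than $n$, since the ideal has
depth $n$, \cite[Theorem~17.4]{Eis}. It is enough to change one of the $\alpha_i$, say
$\alpha_1$, by an element $\beta$ with $\delta\beta=0$. The map $w\mapsto\xi(\beta\wedge w)$ is
a cocycle of degree $n-1$, and is therefore of the form $\zeta\delta$. Its value on
$\alpha_2\wedge\dots\wedge\alpha_n$ thus lies in $(g_2,\dots,g_n)$.
\end{proof}

\subsection{Perturbation of the hypersurfaces}

Although $\Gamma$ need not be a sum of local cycles, it becomes one after an arbitrarily small
perturbation of the hypersurfaces. For $t\in\C^m$, put $f_j^t=f_j-t_j$, and define the subsets
$F^t_j$, $F^t_S$ and $Z^t_S$ of $B$ accordingly. We call $t$ \emph{generic} if, for every
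non-empty $S$, the point $(t_j)_{j\in S}$ is a regular value of $(f_j)_{j\in S}$ on $B$. By
Sard's theorem, almost every $t$ is generic. The $F_j^t$ then have normal crossings, and at
most $n$ of them pass through any point. For $|J|=n$ and $p\in Z^t_J$, let $\gamma^t_{J,p}$ be
the local cycle of $(f^t_j)_{j\in J}$ at $p$. It is a small torus in $B\setminus F^t_{[m]}$.

\begin{prop}\label{prop:perturb}
For all sufficiently small generic $t$,
\[
\Gamma=\sum_{J\ \mathrm{isolating}}c_J\sum_{p\in Z^t_J}\gamma^t_{J,p}
\quad\text{in }H_n(B\setminus F^t_{[m]}).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:inj}, applied to the Stein manifold $B$, it suffices to compare the
two sides in $B\setminus F^t_J$ for each $J$ with $|J|=n$. There, the tori $\gamma^t_{J',p}$
with $J'\neq J$ are homologous to zero. The homologies in Lemma~\ref{lma:restrict} are given by
compact chains in $B\setminus F_J$, so they remain valid in $B\setminus F_J^t$ for small $t$.
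This settles the case when $J$ is not isolating.

If $J$ is isolating, it remains to see that $\gamma_{J,a}=\sum_p\gamma^t_{J,p}$ in
$H_n(B\setminus F^t_J)$. Let $\Pi$ be the set in \eqref{eq:compact}, and assume that
$|t_j|<\epsilon_j$ for all $j$. Then $Z_J^t$ is a finite subset of the interior of $\Pi$. By
Lemma~\ref{lma:polyhedron}, for the open sets $B\setminus F^t_j$, $j\in J$, both classes have
the image $\pm[\partial\Pi]=\pm\sum_p[p]$ under the isomorphism \eqref{eq:edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
We may assume that $a$ is the only zero of $g$ in $\overline B$. Let $t$ be small and generic.
We define $G_L^t$, $g^t_i$, $\xi^t$ and $A^t$ by replacing $f_j$ with $f^t_j$, while keeping
$\K$, $\phi$ and the $\alpha_{iL}$ fixed. Then $g^t$ has finitely many zeros in $B$. Let $p$ be
one of them, and put $J=\{j:f^t_j(p)=0\}$. Since $|J|\leq n$, either $J\in\K$ or $J$ is
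isolating.

If $J\in\K$, then $G^t_J(p)\neq0$. By Lemma~\ref{lma:koszul}(1), $A^t\in(g^t)$ in $\Ok_p$, so
the residue of $hA^t\,dz$ with respect to $g^t$ vanishes at $p$.

Suppose that $J=\{j_1<\dots<j_n\}$ is isolating. No $L\in\K$ contains $J$, so all the $G^t_L$
lie in the ideal $(f^t_{j_1},\dots,f^t_{j_n})$. In particular, every point of $Z^t_J$ is a zero
of $g^t$. The function $w=\prod_{j\notin J}f^t_j$ is a unit at $p$, and
$G^t_{J\setminus j_k}=wf^t_{j_k}$. Hence the $G_L^t$ generate the maximal ideal of $\Ok_p$. Write
$g^t_i=\sum_kb_{ik}f^t_{j_k}$. By Lemma~\ref{lma:koszul}(2), we may compute $A^t$ modulo $(g^t)$
with $\alpha_i$ replaced by $w^{-1}\sum_kb_{ik}y_{J\setminus j_k}$. Together with
Lemma~\ref{lma:phi}(3), this gives
\[
A^t\equiv w^{-n}(\det b)\,\xi^t(y_{J\setminus j_1}\wedge\dots\wedge y_{J\setminus j_n})
=c_J\frac{\det b}{w}\pmod{(g^t)}.
\]
By the classical transformation law, \cite[p.~657]{GH}, it follows that
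\[
\Res_p\begin{bmatrix}hA^t\,dz\\ g^t_1,\dots,g^t_n\end{bmatrix}
=c_J\Res_p\begin{bmatrix}(h/w)\,dz\\ f^t_{j_1},\dots,f^t_{j_n}\end{bmatrix}
=\frac{c_J}{(2\pi i)^n}\int_{\gamma^t_{J,p}}\frac{h\,dz}{f_1^t\cdots f_m^t}.
\]

Summing over the zeros of $g^t$ and using Proposition~\ref{prop:perturb}, we obtain
\[
\frac{1}{(2\pi i)^n}\int_\Gamma\frac{h\,dz}{f^t_1\cdots f^t_m}
=\sum_{g^t(p)=0}\Res_p\begin{bmatrix}hA^t\,dz\\ g^t_1,\dots,g^t_n\end{bmatrix}
=\frac{1}{(2\pi i)^n}\int_\gamma\frac{hA^t\,dz}{g_1^t\cdots g_n^t}.
\]
Here $\gamma$ is a fixed residue cycle of $g$ at $a$, and the last equality follows for small
$t$ from Lemma~\ref{lma:polyhedron}, as at the end of the previous proof. Letting $t$ tend to
$0$ gives \eqref{eq:trans}.
\end{proof}

\begin{ex}\label{ex:formula}
We return to Example~\ref{ex:five}. The maximal members of $\K$ are the five sets
$L_j=\{j-1,j,j+1\}$, and $G_{L_j}=f_{j+2}f_{j+3}$. By Lemma~\ref{lma:phi}, the function
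$\phi(L_i,L_j,L_k)$ of $(i,j,k)$ is a cocycle that vanishes on consecutive triples, so it is a
multiple of \eqref{eq:pentagon}. The definition gives $\phi(L_2,L_3,L_5)=1$, so it is equal to
\eqref{eq:pentagon}. Thus, if $g_i=\sum_j\alpha_{ij}f_{j+2}f_{j+3}$ and $\alpha^j$ denotes the
$j$th column of $(\alpha_{ij})$, then
\[
A=\sum_{j=1}^5f_{j+3}\det(\alpha^j,\alpha^{j+1},\alpha^{j+3}).
\]
The functions $f_1f_2$, $f_2f_3+f_4f_5$ and $f_3f_4+f_5f_1$ have the same zero set as $\I$, as
one sees by treating the cases $f_1=0$ and $f_2=0$ separately. For this choice $A=-f_4$, and
therefore
\[
\frac{1}{(2\pi i)^3}\int_\Gamma\frac{h\,dx\wedge dy\wedge dz}{f_1f_2f_3f_4f_5}
=-\Res_0\begin{bmatrix}hf_4\,dx\wedge dy\wedge dz\\
f_1f_2,\ \ f_2f_3+f_4f_5,\ \ f_3f_4+f_5f_1\end{bmatrix}.
\]
\end{ex}

\subsection{Duality}

If $\Sigma_a=\partial P_1*\dots*\partial P_n$, then $\I$ is a complete intersection, and the
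local duality theorem says that integration over $\gamma_{P,a}$ detects membership in $\I$. We
finally show that this holds for every sphere, and in particular for the pentagon above.

\begin{prop}\label{prop:duality}
Assume that $\Sigma_a$ is a triangulated sphere, and that $c$ generates $\mathcal{C}_a$. Then
$h\in\Ok_a$ belongs to $\I$ if and only if
\[
\int_{\Gamma}\frac{h\psi\,dz}{f_1\cdots f_m}=0\quad\text{for all }\psi\in\Ok_a.
\]
\end{prop}

\begin{proof}
If $L\in\K$, then the form $G_L\psi\,dz/(f_1\cdots f_m)$ is holomorphic in $B\setminus F_L$,
where $\Gamma$ is homologous to zero by Lemma~\ref{lma:restrict}. Hence the integrals vanish for
$h\in\I$.

The ideal $\I$ is obtained by substituting $w_j=f_j$ in the Stanley--Reisner ideal of $\Sigma_a$
in $\C[w_1,\dots,w_m]$. Since $\Sigma_a$ is a sphere, its Stanley--Reisner ring is Gorenstein,
\cite[Section~5.6]{BH}, of codimension $n$. Its minimal graded free resolution thus has length
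$n$ and ends with a module of rank one. After the substitution, we get a complex of length $n$
that is pointwise exact outside $a$, and whose maps vanish at $a$. By the Buchsbaum--Eisenbud
criterion, \cite[Theorem~20.9]{Eis}, it is a minimal free resolution of $\Ok_a/\I$. Hence the
socle of $\Ok_a/\I$ is one-dimensional.

Let $J$ be isolating, so that $c_J=\pm1$. Let $\Delta$ be the Jacobian determinant of
$(f_j)_{j\in J}$, and let $\mu\geq1$ be the multiplicity of this mapping at $a$. Put
$\sigma=\Delta\prod_{j\notin J}f_j$. By Lemma~\ref{lma:restrict},
\[
\frac{1}{(2\pi i)^n}\int_\Gamma\frac{\sigma\,dz}{f_1\cdots f_m}=c_J\mu\neq0,
\]
so $\sigma\notin\I$. It is classical that $\mathfrak{m}\Delta\subseteq(f_j:j\in J)$, where
$\mathfrak m$ is the maximal ideal, see \cite{Wi} or \cite[Corollary~1.5]{Lar}. Since
$J\setminus j\in\K$ for $j\in J$, it follows that $\mathfrak m\sigma\subseteq\I$. Thus $\sigma$
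spans the socle. If $h\notin\I$, there is therefore a $\psi$ with $h\psi\equiv\sigma$ modulo
$\I$, and for this $\psi$ the integral is not zero.
\end{proof}

\end{document}
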